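\documentclass[11pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\DeclareMathOperator{\diver}{div}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rk}{Remark}[section]
\numberwithin{equation}{section}

\title[Uniform Bounds and the Onset of Implosion]{Time-Uniform Density Bounds and the Onset of Implosion for the Degenerate Compressible Navier--Stokes Equations with Large Spherically Symmetric Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Zhang, and Zhu proved that large spherically symmetric flows with viscosity proportional to the density are globally regular, for $\gamma>1$ in two dimensions and for $1<\gamma<3$ in three. We strengthen this theorem and limit how far its range can be extended. With far-field vacuum and no additional hypothesis, the density is bounded independently of time and tends to zero uniformly. In three dimensions, the theorem fails for every $\gamma\ge14$: for each far-field state, there are smooth admissible data whose solution implodes at the origin in an asymptotically self-similar way. This exponent is nearly optimal for self-similar implosion, since no decaying profile exists when $3\le\gamma\le7+4\sqrt2\approx12.66$.
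\end{abstract}

\maketitle

\section{Introduction}

We study the compressible Navier--Stokes equations (\textbf{CNS}) in $\mathbb R^n$, $n=2,3$, with viscosity of shallow water type:
\begin{equation}\label{cns}
\begin{cases}
\rho_t+\diver(\rho\bu)=0,\\
(\rho\bu)_t+\diver(\rho\bu\otimes\bu)+A\nabla\rho^\gamma=2\alpha\diver(\rho D(\bu)).
\end{cases}
\end{equation}
Here $A,\alpha>0$, $\gamma>1$, and $D(\bu)$ is the symmetric part of $\nabla\bu$. With $r=|\bx|$ and a constant $\bar\rho\ge0$, we prescribe
\begin{equation}\label{data}
(\rho,\bu)|_{t=0}=\Big(\rho_0(r),u_0(r)\frac{\bx}{r}\Big),\qquad (\rho,\bu)\to(\bar\rho,\boldsymbol 0)\quad\text{as }r\to\infty.
\end{equation}
Using the Bresch--Desjardins (BD) entropy \cite{BD}, Chen--Zhang--Zhu \cite{CZZ} obtained global regular solutions of this problem for large data with positive density, provided that
\begin{equation}\label{range}
\gamma>1\ \text{ if }n=2,\qquad 1<\gamma<3\ \text{ if }n=3.
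\end{equation}
Their upper bound for the density depends on the length of the time interval. Their theorem therefore leaves two questions. Can the density concentrate as $t\to\infty$? Does global regularity hold in $\mathbb R^3$ for all $\gamma>1$, as it does in $\mathbb R^2$?

The first question has been settled when there is an equilibrium with positive density. Huang--Meng--Zhang \cite{HMZ} and Huang--Meng \cite{HM} treated a ball, and the latter reached $\gamma=3$. Lei--Liang \cite{LL} also treated the whole space with $\bar\rho>0$. They allow $\gamma\le3+\eta$, where $\eta>0$ depends on the data. For far-field vacuum, global regularity has been extended to other viscosity laws in \cite{CZZ2,FHL,HL}, but we know of no published time-uniform density bound for \eqref{cns} in this case.

As for the second question, implosions for \textbf{CNS} were constructed by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} and Buckmaster--Cao-Labora--G\'omez-Serrano \cite{BCG} for constant viscosities, and by Chen--Liu--Zhu \cite{CLZ} for viscosities $\rho^\delta$ with $\delta$ below a threshold. These solutions are perturbations of Euler implosions, and the results do not cover \eqref{cns}.

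In this paper, both questions are answered in the negative. In the whole range \eqref{range}, the density of a finite-mass solution is uniformly bounded and tends to zero. In $\mathbb R^3$, regular data can implode for every $\gamma\ge14$. Inertia, pressure, and viscosity have the same order in these implosions, so the profile must solve the viscous equations. We find it by shooting from a center of very low density, where the flow is close to the collapse of an empty cavity studied by Hunter \cite{Hu} and Lazarus \cite{La}. We also show that no such profile exists for $3\le\gamma\le7+4\sqrt2$.

The results are stated in \S\ref{s2}, and \S\ref{s3} contains the reformulation and an outline of the proofs. The time-uniform estimates are proved in \S\ref{s4}. The profiles are constructed in \S\ref{s5} and localized in \S\ref{s6}.

\section{Main Theorems}\label{s2}

Let $s=2$ or $3$. We call spherically symmetric data \emph{admissible of order $s$} if they satisfy the hypotheses of \cite[Theorems 2.1--2.4]{CZZ}. This means that $\bu_0\in H^s$ and
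\begin{align*}
&0<\rho_0\in L^1,\ \ \nabla\rho_0^{\gamma-1}\in H^{s-1},\ \ \nabla\log\rho_0\in L^\infty,\ \ \nabla^2\log\rho_0\in H^{s-2}&&\text{if }\bar\rho=0,\\
&\inf\rho_0>0,\ \ \rho_0-\bar\rho\in H^s,\ \ \nabla\rho_0\in L^\infty&&\text{if }\bar\rho>0.
\end{align*}
Regular solutions are those of \cite[Definitions 2.1--2.2]{CZZ}. They stay in these classes, and $\bu\in C_tH^s\cap L^2_tH^{s+1}$ on compact time intervals.

\subsection{Time-uniform bounds with far-field vacuum}

\begin{thm}\label{A}
Let $\bar\rho=0$, let \eqref{range} hold, and let the data be admissible of order $2$. Then the global regular solution of \eqref{cns}--\eqref{data} satisfies
\[
\sup_{t\ge0}\Big(\|\rho\|_{L^\infty}+\|\nabla\rho^{1/4}\|_{L^4}+\|\rho^{1/4}\bu\|_{L^4}\Big)<\infty,\qquad \lim_{t\to\infty}\|\rho(t)\|_{L^\infty}=0.
\]
If also $|\bx|^2\rho_0\in L^1$, then, for every $k\in(0,1]$ with $k<n(\gamma-1)$,
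\[
\|\rho(t)\|_{L^\infty}^{\gamma+\frac n{4-n}}\le C(1+t)^{-k}.
\]
\end{thm}

\subsection{Implosion in three dimensions}

A \emph{profile} is a pair $(R,U)$ such that $R(|\bx|)>0$ and $U(|\bx|)\bx/|\bx|$ are smooth on $\mathbb R^3$, and
\begin{equation}\label{ss}
\rho_*=(-t)^{-\frac1{\gamma-1}}R(y),\qquad \bu_*=(-t)^{-\frac12}U(y)\frac{\bx}r,\qquad y=\frac r{\sqrt{-t}},
\end{equation}
solves \eqref{cns} for $t<0$.

\begin{thm}\label{B}
Let $n=3$.
\begin{enumerate}
\item[(i)] If $\frac53<\gamma\le7+4\sqrt2$, then $R$ is strictly increasing for every profile. In particular, no profile decays at infinity.
\item[(ii)] If $\gamma\ge14$, then there is a profile such that, with $V=U+2\alpha R_y/R$ and $y\ge1$,
\begin{equation}\label{decay}
C^{-1}\le y^2R^{\gamma-1}\le C,\qquad y(|U|+|V|)+y^2(|U_y|+|V_y|)\le C.
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}\label{C}
Let $n=3$, $\gamma\ge14$, and $\bar\rho\ge0$. There are $C^\infty$ data, admissible of order $3$ and with $\bu_0$ compactly supported, whose regular solution has a finite life span $T$. As $t\uparrow T$, locally uniformly in $y\ge0$,
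\[
(T-t)^{\frac1{\gamma-1}}\rho(t,y\sqrt{T-t})\to R(y),\qquad \sqrt{T-t}\,u(t,y\sqrt{T-t})\to U(y),
\]
where $(R,U)$ is the profile of Theorem \ref{B}(ii). In particular, $\rho(t,0)\to\infty$.
\end{thm}

\begin{rk}
Theorem \ref{A} replaces the bound $\rho\le C(T)$ of \cite[Theorem 2.1(iv)]{CZZ} by a time-independent bound and decay, under the same assumptions. It includes the viscous shallow water equations, where $n=\gamma=2$.
\end{rk}

\begin{rk}
We do not determine the optimal range of $\gamma$ in $\mathbb R^3$. Theorem \ref{B}(i) excludes only profiles of the form \eqref{ss}, and it does not imply global regularity for $3<\gamma\le7+4\sqrt2$. The existence of profiles for $7+4\sqrt2<\gamma<14$ is not decided here.
\end{rk}

\section{Notations, Reformulations, and Main Strategies}\label{s3}

\subsection{Notations and reformulations}
After rescaling $(t,\bx)$ and $\rho$, we may assume that $2\alpha=A\gamma=1$. Set
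\[
\theta=\gamma-1,\quad m=n-1,\quad q=\rho^\theta,\quad \bh=\nabla\log\rho,\quad \bv=\bu+\bh,\quad D_t=\partial_t+\bu\cdot\nabla.
\]
The radial components are denoted by $u,v,h$. For spherically symmetric flows, \eqref{cns} becomes
\begin{equation}\label{sys}
D_t\rho=-\rho\diver\bu,\qquad \bu_t-\Delta\bu+(2\bu-\bv)\cdot\nabla\bu=-q\bh,\qquad D_t\bv=-q\bh.
\end{equation}
Given the first equation, the other two are equivalent. The system is invariant under
\begin{equation}\label{scal}
(\rho,\bu)(t,\bx)\mapsto(\lambda^{2/\theta}\rho,\lambda\bu)(\lambda^2t,\lambda\bx),\qquad\lambda>0.
\end{equation}
We write $\dd\mu=\rho r^m\dd r$ and use the following results.

\begin{prop}[\cite{CZZ}]\label{known}
Let $\gamma>1$, and let the data be admissible.
\begin{enumerate}
\item[(i)] There is a unique local regular solution. It is spherically symmetric, and it is global under \eqref{range}.
\item[(ii)] If $\rho$ and $v$ are bounded on a finite interval $[0,T)$, then so are the norms defining the regular solution, and it extends beyond $T$.
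\item[(iii)] If $\bar\rho=0$, then, with $C$ independent of time,
\begin{equation}\label{en}
\int(1+u^2+v^2+q)\dd\mu+\int_0^t\!\!\int\Big(u_r^2+\frac{u^2}{r^2}+qh^2\Big)\dd\mu\dd t'\le C.
\end{equation}
Moreover, $r^m\rho\le C$ for $r\ge1$ and $r^\nu\rho\le C$ for $r\le1$. Here $\nu=1$ if $n=3$, and $\nu>0$ is arbitrary if $n=2$.
\end{enumerate}
\end{prop}

Part (i) consists of Theorems 2.1--2.4, 3.3--3.4, and 10.1--10.2 of \cite{CZZ}, and part (iii) of Lemmas 4.1--4.3. Part (ii) is what \S\S6--9 and \S\S10.7--10.10 of \cite{CZZ} prove: condition \eqref{range} enters those sections only through the bounds on $\rho$ and $v$.

\subsection{Main strategies}
For Theorem \ref{A}, the pressure terms at large $r$ are not obviously integrable in time. We cancel them with the cubic and quartic entropies of the one-dimensional Euler equations. These belong to the family described in \cite{LPT}, which was applied to viscous flows in \cite{CP}.

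For Theorem \ref{B}, we shoot in the central density. At large $y$, the profile equations are a singular perturbation of the self-similar Euler equations. If the central density is small, the solution follows the cavity orbit to the sonic line, and then $R$ vanishes at a finite $y$. If it is large, $R$ stays positive. A count of crossings shows that the solution at the first transition decays.

For Theorem \ref{C}, we truncate the profile and adjust finitely many unstable directions by Brouwer's theorem, in the spirit of \cite{MRRS}. The truncation is small in the $L^\infty$ norm of $(\bu,\bv)$, which is contracted by \eqref{scal} when $\lambda<1$.

\section{Time-Uniform Upper Bound and Decay of the Density}\label{s4}

Assume the hypotheses of Theorem \ref{A}. Fix $T>0$, and write $\iint$ for integration against $\dd\mu\dd t$ over $[0,T]\times(0,\infty)$. Constants do not depend on $T$. The integrations by parts below are justified because, on $[0,T]$, the mass is finite, $\rho,u,v$ are bounded, and $\nabla\bu\in L^2_tL^\infty$.

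By \eqref{sys}, $\frac{\mathrm d}{\mathrm dt}\int v\dd\mu=\frac m\gamma\int\frac qr\dd\mu$. Hence \eqref{en} gives
\begin{equation}\label{mor}
\iint\frac qr\le C.
\end{equation}

\begin{lem}\label{L4}
Let $B=1+\sup_{[0,T]}\|q\|_{L^\infty}$. Then $\sup_{[0,T]}\int(u^4+v^4)\dd\mu\le CB$.
\end{lem}

\begin{proof}
We use four steps, and set $F=\sup_{[0,T]}\int u^4\dd\mu+\iint u^2(u_r^2+u^2/r^2)$.

\textbf{1.} Suppose that $\eta(q,u)$ and $\Psi(q,u)$ satisfy $\Psi_u=\theta q\eta_q$ and $\Psi+\theta q\Psi_q=q\eta_u$. Then
\[
D_t\eta=\eta_u\Big(\frac{(r^m\rho u_r)_r}{r^m\rho}-\frac{mu}{r^2}\Big)-\frac{(\rho\Psi)_r}\rho-\frac{mu}r\Psi_u.
\]
Thus, for a bounded Lipschitz weight $\omega(r)$,
\begin{equation}\label{ent}
\frac{\mathrm d}{\mathrm dt}\int\omega\eta\dd\mu=\int\Big(\omega_r(u\eta+\Psi)+\frac{m\omega}r(\Psi-u\Psi_u)-u_r(\omega\eta_u)_r-\frac{m\omega u\eta_u}{r^2}\Big)\dd\mu.
\end{equation}
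With $c_0=1/(\gamma\theta)$, two such pairs are
\begin{align*}
\eta_3&=u^3+6c_0qu,&\Psi_3&=\tfrac3\gamma qu^2+\tfrac{6c_0}{2\gamma-1}q^2,\\
\eta_4&=u^4+12c_0qu^2+\tfrac{12c_0}{\theta(2\gamma-1)}q^2,&\Psi_4&=\tfrac4\gamma qu^3+\tfrac{24c_0}{2\gamma-1}q^2u.
\end{align*}

\textbf{2.} Take the quartic pair and $\omega=1$. Then
\[
\Psi-u\Psi_u=-\tfrac8\gamma qu^3,\qquad u_r(\eta_u)_r\ge6u^2u_r^2-Cq^2h^2,\qquad u\eta_u\ge4u^4.
\]
For $r\le1$ we have $r^2q\le C$, so $q|u|^3/r\le\delta u^4/r^2+C_\delta Bu^2/r^2$ for every $\delta>0$. By \eqref{en} and \eqref{ent},
\begin{equation}\label{F1}
F\le CB+C\iint_{r\ge1}\frac qr|u|^3.
\end{equation}

\textbf{3.} Take the cubic pair and $\omega=(1-r^{-m\theta})_+$. For $r>1$, we have $q\le C$ and $cq/r\le\omega_r\le C/r$. Also, $u\eta+\Psi\ge u^4$ and $\Psi-u\Psi_u\ge-3qu^2$. The last two terms of \eqref{ent} are bounded by
\[
C(1+|u|)\Big(u_r^2+\frac{u^2}{r^2}\Big)+Cqh^2+C\frac qr.
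\]
By \eqref{en}, \eqref{mor}, and the Cauchy--Schwarz inequality, their space-time integral is at most $C(1+F^{1/2})$. The same bound holds for $\int\omega|\eta_3|\dd\mu$. Since $u^2\le\delta u^4+C_\delta$, we obtain
\[
\iint_{r\ge1}\frac qr\,u^4\le C(1+F^{1/2}).
\]
Together with \eqref{mor} and \eqref{F1}, this yields $F\le CB$.

\textbf{4.} As in \cite{LL}, subtract the equations for $u^4$ and $v^4$:
\[
\frac{\mathrm d}{\mathrm dt}\int(v^4-u^4)\dd\mu=-4\int q(v-u)(v^3-u^3)\dd\mu+4\int u^2\Big(3u_r^2+\frac{mu^2}{r^2}\Big)\dd\mu.
\]
The first term on the right is nonpositive. Hence $\int v^4\dd\mu\le C+CF\le CB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $4|\nabla\rho^{1/4}|=\rho^{1/4}|v-u|$, Lemma \ref{L4} and Morrey's inequality give
\begin{equation}\label{hol}
|\rho^{1/4}(t,\bx)-\rho^{1/4}(t,\bx')|\le CB^{1/4}|\bx-\bx'|^{1-n/4}.
\end{equation}
For $r\ge B^{-1/2}$, Proposition \ref{known}(iii) gives $\rho\le CB^{\nu/2}$. By \eqref{hol}, it follows that $\rho\le C(B^{\nu/2}+B^{(n-2)/2})$ everywhere. If $n=3$, then $B\le CB^{\theta/2}$ with $\theta<2$. If $n=2$, the choice $\nu=1/\theta$ gives $B\le CB^{1/2}$. In both cases $B\le C$, which proves the uniform bounds.

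Next, let $I(t)=\int\chi\dd\mu$, where $\chi(r)\ge0$ is smooth with bounded support. By \eqref{en}, $I$ is Lipschitz. By \eqref{mor} and H\"older's inequality, $I\in L^\gamma(0,\infty)$. Hence $I(t)\to0$, and \eqref{hol} shows that $\rho\to0$ locally uniformly. The bound $\rho\le Cr^{-m}$ makes the convergence uniform.

Finally, let $|\bx|^2\rho_0\in L^1$ and $\tau=1+t$. The pseudo-conformal energy $J=\int\big(\frac12(r-\tau u)^2+c_0\tau^2q\big)\dd\mu$, as in \cite{Xin}, satisfies
\[
J_t=(2-n\theta)c_0\tau\int q\dd\mu+\int\big(\tau\diver\bu-\tau^2|\nabla\bu|^2\big)\dd\mu\le\frac{(2-n\theta)_+}\tau J+C.
\]
Therefore $J\le C\tau^{2-k}$ and $\int\rho^\gamma\dd\bx\le C\tau^{-k}$. By \eqref{hol}, $\rho\ge\frac1{16}\|\rho\|_{L^\infty}$ on a ball of radius $c\|\rho\|_{L^\infty}^{1/(4-n)}$. This gives the stated rate.
\end{proof}

\section{Non-Existence and Existence of Self-Similar Profiles}\label{s5}

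\subsection{The profile equations}
Let $n=3$, $\beta=\frac32-\frac1\theta$, and
\[
w=\frac12+\frac Uy,\qquad z=\frac{R^\theta}{y^2},\qquad H=\frac{yR_y}R,\qquad \eps=\frac1{y^2}.
\]
A dot denotes $y\partial_y$. The first and third equations of \eqref{sys} become
\begin{equation}\label{prof}
(y^3Rw)_y=\beta y^2R,\qquad \tfrac12V+ywV_y+R^{\theta-1}R_y=0.
\end{equation}
Equivalently, with $N(w)=2w^2-\beta w+\frac14$,
\begin{equation}\label{ode}
\begin{gathered}
\dot w=\beta-3w-wH,\qquad \dot z=z(\theta H-2),\\
\eps w\dot H=\big(w^2-z+\eps(w-\tfrac12)\big)H+N(w).
\end{gathered}
\end{equation}
Let $\gamma>\frac53$. Then $\beta>0$, so \eqref{prof} gives $w>0$ and $w(0)=\beta/3$. Put $a=R(0)^\theta$ and write $H=h_1y^2+o(y^2)$. Letting $y\to0$ in \eqref{ode}, we find
\[
\big(a+\tfrac12+\tfrac\beta3\big)h_1=\tfrac14-\tfrac{\beta^2}9>0.
\]
Thus $H>0$ for small $y>0$.

\begin{proof}[Proof of Theorem \ref{B}(i)]
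The condition $\gamma\le7+4\sqrt2$ means that $\beta\le\sqrt2$, so $N\ge0$. The last equation in \eqref{ode} is linear in $H$ with a nonnegative source. Hence $H>0$ for all $y>0$.
\end{proof}

\subsection{The shooting family}
From now on $\gamma\ge14$. Let $w_-<w_+$ be the roots of $N$, so that $w_-w_+=\frac18$ and $\beta=2(w_-+w_+)$. Set
\[
w_c=\frac{\theta\beta}{3\theta+2}=\frac\beta{6-2\beta}.
\]
We have $\frac14<\frac\beta4<w_c$, $N(\frac14)>0$, and $(6-2\beta)^2N(w_c)=(3-2\beta)(3-\beta^2)>0$. Therefore
\[
\tfrac14<w_-<w_+<w_c<\tfrac\beta3<\tfrac12.
\]

With $p=V/y$ and $Q=R^\theta$, we have $H=y^2(p-w+\frac12)$ and
\begin{equation}\label{bb}
\dot w=\beta-3w-wH,\quad \dot Q=\theta QH,\quad w\dot p=-(\tfrac12+w)p-Q(p-w+\tfrac12).
\end{equation}
For each $a\ge0$, this system has one equilibrium at $y=0$ with $(w,Q)=(\beta/3,a)$. The eigenvalues of its linearization are nonpositive, so none is a positive even integer. By the Briot--Bouquet theorem, there is a unique solution issuing from it that is analytic in $y^2$, and it depends continuously on $a$. For $a>0$, let $[0,Y_a)$ be its maximal interval of existence, and define
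\[
\mathcal B=\{a>0:\ Y_a<\infty\}.
\]

A prime denotes $wy\partial_y$. Introduce
\[
\sigma=(w^\theta z)^{\frac1{\gamma+1}},\qquad G=\frac z{\gamma w}=\frac{\sigma^{\gamma+1}}{\gamma w^\gamma},\qquad E=w+G+\eps H.
\]
By \eqref{ode}, $E$ and $\sigma$ satisfy equations that do not contain $\eps$:
\begin{equation}\label{slow}
E'=(\tfrac12-E)(\tfrac12+w)-G(\beta-\tfrac12-2w),\qquad \sigma'=\frac{3\theta+2}{\gamma+1}(w_c-w)\sigma.
\end{equation}
For fixed $\sigma$, the function $w+G$ decreases on $(0,\sigma)$ and increases on $(\sigma,\infty)$. Its minimum $(1+\frac1\gamma)\sigma$ is attained on the \emph{sonic line} $w=\sigma$, that is, $z=w^2$. Substitution in \eqref{slow} gives
\begin{equation}\label{fold}
\big(E-(1+\tfrac1\gamma)\sigma\big)'=N(w)\qquad\text{if }w=\sigma\text{ and }E=w+G.
\end{equation}
The \emph{reduced system} is \eqref{ode} with $\eps=0$, so that $H=N/(z-w^2)$. It satisfies \eqref{slow} with $E=w+G$.

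\begin{lem}\label{basic}
Let $a>0$.
\begin{enumerate}
\item[(i)] A maximal interval on which $H<0$ starts at a point with $w\in[w_-,w_+]$, and $w$ exceeds this initial value throughout the interval. If the interval ends before $Y_a$, then $w\ge w_+$ at its end.
\item[(ii)] If $a\in\mathcal B$, then $R\to0$ and $w\to\infty$ at $Y_a$. The set $\mathcal B$ is open, and $Y_a$ and $1/w$ depend continuously on $a\in\mathcal B$, up to the endpoint.
\item[(iii)] For each $\delta\in(0,1)$ there is $K$ with the following property. If $w\ge w_-$, $z\le(1-\delta)w^2$, and $H\le-K$ at some $y\ge K$, then $a\in\mathcal B$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At a zero of $H$, $\dot H$ has the sign of $N$. While $H\le0$, we have $\dot w\ge\beta-3w$. These two facts give the assertion.

(ii) Fix $y_0$ such that $H>0$ on $(0,y_0]$. Where $H\ge0$, we have $G\le E$. On an interval where $H<0$, $z$ decreases, so by (i) $G$ stays below its initial value. Hence $G(y)\le\sup_{[y_0,y]}E$. Also $\dot E\le2G$ when $E\ge\frac12$. By Gr\"onwall's inequality, $G$ is bounded on $[y_0,Y_a)$. So is $\sigma$, because it increases only when $w<w_c$.

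It follows that the increasing function $\mathfrak m=y^3Rw$ is bounded, and so is $R^\gamma=\gamma G\mathfrak m/y$. Now
\[
\dot R=y^2R(E-G)-\mathfrak m/y,\qquad \dot{\mathfrak m}=\beta y^3R,\qquad 1/w=y^3R/\mathfrak m.
\]
Together with \eqref{slow}, these equations form a system for $(R,\mathfrak m,E)$ that is linear in $E$ and extends in a $C^1$ way across $R=0$. The solution can therefore stop only at a zero of $R$. There $\dot R<0$, and (ii) follows from continuous dependence.

(iii) For $w\ge w_-$ we have $N\le Cw^2$. If $K$ is large, the assumptions give $\eps\dot H\le-\frac\delta2w|H|$, $\dot w\ge\frac12w|H|$, and $\dot z<0$. Thus they persist, and $\zeta=w|H|$ satisfies $\dot\zeta\ge c\zeta^{3/2}$. Hence $Y_a<\infty$.
\end{proof}

\subsection{Two barriers}
Put $g=\gamma G$, $d=g-w$, and $\kappa=wH$. Then
\begin{equation}\label{wg}
w'=w(\beta-3w-\kappa),\qquad g'=g(\gamma\kappa-\beta+w).
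\end{equation}
The reduced system is obtained by setting $\kappa=N/d$. It has the equilibrium $(w,g)=(0,g_0)$, where $g_0=\gamma/(4\beta)$; this point represents the boundary of a cavity. On the line $d=g_0-bw$, the reduced system gives $d\,(d'+bw')=wT_b(w)$, where
\begin{equation}\label{T}
wT_b(w)=N\big(\gamma d+(\gamma+1-b)w\big)-d\big((\beta-w)d+2w(\beta-2w)-bw(\beta-3w)\big).
\end{equation}
The right-hand side vanishes at $w=0$. Thus $T_b$ is a polynomial of degree at most two, and its coefficient of $w^2$ is $2(b-1)(2b-\gamma-1)$.

\begin{lem}\label{lines}
Let $b_\pm=g_0/w_\pm$. If $b$ is slightly larger than $b_+$, then $T_b<0$ on $[0,g_0/b]$. If $b$ is slightly smaller than $b_-$, then $T_b>0$ on $[0,w_-]$.
\end{lem}

\begin{pro of}
\end{document}
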